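# The Echo State Property and the dimension of the input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that a large random reservoir has the local Echo State Property whenever its Lyapunov exponent is below one, and hence for every input when its spectral radius $\sigma$ is below one. We show that the validity of this prediction for all inputs depends on the input dimension $d$. For a Gaussian reservoir of $n$ neurons, we prove a finite-size mean-field criterion that holds for all times and for all bounded inputs at once, with $d$ up to a fixed fraction of $n$. Conversely, for every input matrix of rank proportional to $n$, some constant input destroys the Echo State Property at a spectral radius strictly below one. The spectral radius rule therefore holds for all bounded inputs if and only if $d=o(n)$. For leaky networks and inputs of period two, the critical dimension is $(1-\sigma)^2n$ up to a logarithmic factor.

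## 1. Introduction

An Echo State Network (ESN) feeds a time series into a fixed random recurrent network, the reservoir, and trains only a linear readout. This requires the reservoir to respond reproducibly to its input.

**Definition 1.1 (ESP [2]).** A network has the Echo State Property if each left-infinite input is compatible with only one bounded left-infinite trajectory.

The classical sufficient condition involves only the connectivity matrix $J$.

**Theorem 1.1 ([2, 3]).** If $\|J\|<1$, the ESP holds for all inputs and all input weights. For large matrices with independent $\mathcal N(0,\sigma^2/n)$ entries, this covers $\sigma<1/2$.

Diagonal rescaling sharpens this test [4, 5]. In practice one only asks that the spectral radius, which tends to $\sigma$, be below one. This rule fails for specially constructed matrices [5], but several results support it for random ones. A fixed pair of states is contracted with high probability [3]. A single constant input, fixed in advance, is treated in [6]. Without input, Touboul [7] proved that for $\sigma<1$ the expected number of equilibria away from the origin is exponentially small.

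To go beyond $\sigma=1$, the input must be taken into account [8]. Building on [9, 10], Wainrib and Galtier [1] introduced a local ESP and proposed the criterion $\lambda[u]<1$, where $\lambda[u]$ is a mean-field Lyapunov exponent. They inferred that $\sigma<1$ gives the local ESP for all inputs. They also indicated that the theory extends to multidimensional inputs, and raised the question of finite-size effects.

Their derivation assumes that the states are independent of $J$. Later calculations of Lyapunov exponents [11, 12] are also non-rigorous, and quantitative limit theorems such as [13] concern finitely many fixed inputs over a fixed horizon. A statement about *all* inputs is of a different kind, because the worst input depends on $J$.

We consider the leaky network
$$x(t+1)=(1-\tau)x(t)+\tau S\big(Jx(t)+Mu(t)\big),\qquad \tau\in(0,1].\tag{1}$$
Here $J$ has independent $\mathcal N(0,\sigma^2/n)$ entries, $M\in\mathbb R^{n\times d}$ is independent of $J$, and $u(t)\in\mathbb R^d$. This is the fully connected model of [1], whose second leak parameter can be removed by rescaling.

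The sigmoid $S$ is odd and has bounded derivatives up to order five. We assume that $|S|\le1$, $S'(0)=1$, $S'''(0)<0$, and that $S'$ is positive and nonincreasing on $[0,\infty)$. Both $\tanh x$ and $\operatorname{erf}(\sqrt\pi x/2)$ qualify.

We prove the following.

* The mean-field criterion, imposed with a margin $\varepsilon$ on every time interval, implies the local ESP for all such inputs simultaneously, once $n\gtrsim d\,\varepsilon^{-3}\log^2(1/\varepsilon)$. For inputs of bounded period, the term involving $d$ improves to $d\,\varepsilon^{-2}\log(1/\varepsilon)$ (Theorem 3.1).
* If $M$ has rank at least $\kappa n$, the ESP fails for a constant input whenever $\sigma<1$ is close enough to one (Theorem 4.1(a)).
* If $\tau<1$, then $C(1-\sigma)^2n$ input channels can already cause failure, with an input of period two (Theorem 4.1(b)).

Section 2 develops the mean-field estimates at finite $n$. Section 3 extends them to infinite time, and Section 4 proves the converse.

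*Notation.* We write $\|\cdot\|$ for the Euclidean and operator norms, and $|x|=\|x\|/\sqrt n$ for $x\in\mathbb R^n$. When it multiplies a vector or a matrix, $S'(h)$ is the diagonal matrix with entries $S'(h_i)$. The letter $\xi$ denotes a standard Gaussian variable. We use standard concentration inequalities [14], including
$$\mathbb P\big(\|G\|>\sqrt p+\sqrt q+t\big)\le e^{-t^2/2}\tag{2}$$
for a $p\times q$ standard Gaussian matrix $G$.

## 2. Mean-field theory for finite leaky ESN

### 2.1 Mean-field equations

As in [1], let
$$F(z^2)=\mathbb E\,S(z\xi)^2,\qquad \Phi(z^2)=\mathbb E\,S'(z\xi)^2 .$$
The function $F$ is nondecreasing and $\Phi$ is nonincreasing. Fix an amplitude $B>0$, a margin $\varepsilon\in(0,1/2]$ and a constant $K\ge1$. We treat two settings together.

**Setting I (arbitrary input weights).** The matrix $M$ is deterministic, of rank at most $d$, and $\sigma\le1-2\varepsilon$. Every input with $|Mu(t)|\le B$ for all $t$ is called *admissible*. After a change of input coordinates we may assume $|Mu|=\|u\|$.

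**Setting II (Gaussian input weights).** The matrix $M$ has independent $\mathcal N(0,1)$ entries, and $\sigma$ is arbitrary. Given a starting time $t_0$, put $q(t_0)=0$ and
$$q(t+1)=\big(F(\sigma^2q(t)+\|u(t)\|^2)-\varepsilon\big)_+$$
if $\tau=1$. Put $q\equiv0$ if $\tau<1$. Let
$$g(t)=\sigma\sqrt{\Phi(\sigma^2q(t)+\|u(t)\|^2)} .$$
An input with $\|u(t)\|\le B$ is *admissible* if
$$\prod_{t=t_0}^{t_1-1}\big(1-\tau+\tau(g(t)+\varepsilon)\big)\le Ke^{-\varepsilon\tau(t_1-t_0)}\quad\text{for all }0\le t_0\le t_1.\tag{3}$$
For $\tau=1$ and $\varepsilon=0$, the quantities $q(t)$ and $g(t)^2$ are the variance and the local Lyapunov exponent of [1].

In Sections 2 and 3, the constants $c,C>0$ depend only on $S$, $B$ and $\bar\sigma=\max(\sigma,1)$. A large constant $A$, with the same dependence, is chosen after them. Set
$$\Lambda=\frac{AK}{\varepsilon\tau},\quad L=\log\Lambda,\quad T=\Big\lceil\frac{20L}{\varepsilon\tau}\Big\rceil,\quad \eta=\Lambda^{-6},\quad N_0=\frac{\varepsilon^2n}{AL}.$$
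Then $T\le\Lambda^2$. We assume $T\le N_0$, and also $d\le N_0$ in Setting II.

The independence assumption of mean-field theory will be replaced by Gaussian conditioning, as in [15, 16]. We call $w_1,\dots,w_N$ *queries* if each $w_j$ is a function of $Jw_1,\dots,Jw_{j-1}$ and of data independent of $J$.

**Lemma 2.1.** For $N\le n$ queries there is an $n\times N$ standard Gaussian matrix $G$, independent of the data, such that $Jw_j=\sigma Ga_j$ with $\|a_j\|=|w_j|$ for every $j$.

*Proof.* Orthonormalize the queries into $f_1,\dots,f_N$, choosing a new direction whenever a query lies in the span of the earlier ones. Given the data and $Jf_1,\dots,Jf_{j-1}$, the restriction of $J$ to the orthogonal complement of $f_1,\dots,f_{j-1}$ keeps its original law. Hence the vectors $\sqrt n\,Jf_j/\sigma$ are independent standard Gaussian vectors, independent of the data. Take them as the columns of $G$. ∎

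The coefficients $a_j$ depend on $G$, so we need estimates that are uniform in them. We also need to allow small changes in the slopes.

Let $k=\lceil\eta n\rceil$, and let $\mathcal E$ be the set of diagonal matrices with $|E_{ii}|\le1$ and $\sum_i|E_{ii}|\le k$. Its set $\mathcal E_0$ of extreme points consists of the diagonal matrices with $k$ entries equal to $\pm1$ and all others zero. We have $\log\#\mathcal E_0\le k\log(2en/k)\le14L(\eta n+1)$, and therefore
$$(\#\mathcal E_0)^{2T}\le e^{56\varepsilon^2n/A}.\tag{4}$$

**Lemma 2.2.** Let $G$ be an $n\times N$ standard Gaussian matrix with $N\le5N_0$. Let $P$ be a fixed orthogonal projection of rank at most $\alpha n$, and put $\varepsilon'=\varepsilon/(2\bar\sigma)$. With probability at least $1-e^{-c\varepsilon^2n}$, the following hold for all $E\in\mathcal E$, all $b$, and all $a$ with $\|a\|^2\le\bar\sigma^2+B^2$:
$$|PGb|\le(\sqrt\alpha+\varepsilon')\|b\|,\qquad |EPGb|\le\varepsilon'\|b\|,\tag{5}$$
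$$|S'(Ga)Gb|\le\big(\sqrt{\Phi(\|a\|^2)}+\varepsilon'\big)\|b\|,\qquad |S(Ga)|^2\ge F(\|a\|^2)-\varepsilon'.\tag{6}$$

*Proof.* The first bound in (5) follows from (2). For $E\in\mathcal E_0$, the matrix $EP$ is a contraction of rank at most $k$, so (2) applies to $EPG$ with $p=k$. The second bound follows from (4) and convexity. The same argument gives (5) for $P=I$ with $\varepsilon'/4$ in place of $\varepsilon'$.

Now fix $a$ and a unit vector $b$. The squared coordinates of $S'(Ga)Gb$ are independent and subexponential. For some $r\in[0,1]$, their mean is
$$r\,\mathbb E[S'(\|a\|\xi)^2\xi^2]+(1-r)\Phi(\|a\|^2).$$
This is at most $\Phi(\|a\|^2)$, because $S'(\|a\|\xi)^2$ and $\xi^2$ are oppositely monotone in $|\xi|$. Also $\Phi(\|a\|^2)\ge c$. The inequalities of Bernstein and Hoeffding therefore give (6) for this pair, with error $\varepsilon'/4$, outside an event of probability $2e^{-c\varepsilon^2n}$.

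Take a union bound over nets of mesh $\eta/C$ for $a$ and $b$. There are at most $e^{CNL}\le e^{5C\varepsilon^2n/A}$ pairs. If $\bar a$ is the net point nearest to $a$, then $S'(Ga)-S'(G\bar a)\in\mathcal E$, so replacing $a$ by $\bar a$ in the slopes costs at most $\varepsilon'/4$. All other approximation errors are $O(\eta)$. ∎

### 2.2 Largest Lyapunov exponent on a finite horizon

Let $u$ be admissible, $t_*\ge0$ and $\vartheta\in[0,1]$, with $\vartheta=0$ if $t_*=0$. The associated *window* is the trajectory $y_0,\dots,y_{2T}$ of (1) with inputs $u_t=u(t_*+t)$ and initial state
$$y_0=\vartheta\,\tau S(Mu(t_*-1)).$$
As $\vartheta$ goes from $0$ to $1$, it interpolates between the networks started from rest at times $t_*$ and $t_*-1$. Its *slopes* are $D_t=S'(Jy_t+Mu_t)$.

**Lemma 2.3.** Assume one of the following.

(a) $P$ is a fixed orthogonal projection of rank at most $\alpha n$, with $\sigma\sqrt\alpha\le1-2\varepsilon$. The matrices $D_t$ are diagonal with entries in $[0,1]$, and are determined by independent data and at most $2N_0$ queries.

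(b) $P=I$, and the $D_t$ are the slopes of a fixed window in Setting II.

Then, with probability at least $1-e^{-c\varepsilon^2n}$,
$$\Big\|\prod_{t=t_0}^{t_1-1}\big((1-\tau)I+\tau(D_t+E_t)PJ\big)\Big\|\le\Lambda e^{-\varepsilon\tau(t_1-t_0)}\tag{7}$$
for all $0\le t_0\le t_1\le2T$ and all $E_t\in\mathcal E$. Later factors stand on the left.

Case (a) includes the windows of Setting I.

*Proof.* Fix $t_0,t_1$ and $E_t\in\mathcal E_0$, and call the product $X$. Apply its factors in turn to an independent standard Gaussian vector $\zeta$, obtaining $\delta_{t_0}=\zeta,\dots,\delta_{t_1}=X\zeta$.

Make the queries that determine the $D_t$, and then query the $\delta_t$. Let $G$ be given by Lemma 2.1. In case (b), append the columns of $M$ to $G$. Work on the event of Lemma 2.2.

In case (a), (5) gives $|(D_t+E_t)PJ\delta_t|\le(1-\varepsilon)|\delta_t|$.

In case (b), we have $Jy_t+Mu_t=Ga_t$ with $\|a_t\|^2=\sigma^2|y_t|^2+\|u_t\|^2$. By (6) and induction from $t_0$, we get $|y_t|^2\ge q(t)$. Hence $|(D_t+E_t)J\delta_t|\le(g(t)+\varepsilon)|\delta_t|$.

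In both cases, with $b=Ke^{-\varepsilon\tau(t_1-t_0)}$,
$$\mathbb P(|X\zeta|>b|\zeta|)\le e^{-c_1\varepsilon^2n}.$$

We pass to the operator norm by a large-deviation form of the random-vector estimate of [17]. Let $0<\theta\le1$. Given $X$, with probability at least $ce^{-\theta^2n}$, the component of $\zeta$ along a top right singular vector exceeds $\theta\sqrt n$ while the rest of $\zeta$ has squared norm at most $2n$. On that event $|X\zeta|\ge\frac\theta2\|X\||\zeta|$. Thus
$$\mathbb P(\|X\|>2b/\theta)\le Ce^{\theta^2n-c_1\varepsilon^2n}.$$
Choose $\theta^2=c_1\varepsilon^2/2$, so that $2K/\theta\le\Lambda$ for large $A$. By (4), we can take a union bound over $t_0,t_1$ and the $E_t\in\mathcal E_0$. The norm in (7) is convex in each $E_t$, so the bound extends to $\mathcal E$. ∎

## 3. Local Echo State Property

### 3.1 Definition

We use an exponential form of the local ESP of [1].

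**Definition 3.1.** Let $x$ be the trajectory of (1) started from rest, $x(0)=0$. The network has the *exponential local ESP* for $u$ if there are $r,K',c'>0$ with the following property. For every $t_0$, and every trajectory $\tilde x$ with the same input and $|\tilde x(t_0)-x(t_0)|\le r$,
$$|\tilde x(t)-x(t)|\le K'e^{-c'(t-t_0)}|\tilde x(t_0)-x(t_0)|\qquad(t\ge t_0).$$

### 3.2 Characterization

By an input of period $p=\infty$ we mean an arbitrary input.

**Theorem 3.1.** In Setting I or II, let $1\le p\le\infty$ and assume
$$n\ge A\varepsilon^{-2}L\,\big(d\min(p,T)+T\big).\tag{8}$$
With probability at least $1-e^{-c\varepsilon^2n}$, the network has the exponential local ESP for all admissible inputs of period $p$ simultaneously. One can take $r=\Lambda^{-11}$, $K'=\Lambda^2$ and $c'=\varepsilon\tau/2$.

*Proof. Step 1: a net of windows.* A window is specified by $\vartheta$ and at most $\min(p,2T+1)$ vectors in a ball of $\mathbb R^d$. Choose a maximal family of windows whose parameters are $\Lambda^{-15}$-separated in the maximum of these distances. By (8), it has at most $e^{C\varepsilon^2n/A}$ members.

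With the stated probability, (7) therefore holds for every member, $\|J\|\le3\sigma$, and $|Mu|\le2\|u\|$ for all $u$. The rest of the proof is deterministic.

*Step 2: contraction near every window.* We claim the following for every window $y$. If two trajectories $z,z'$ with the inputs of $y$ are within $\Lambda^{-9}$ of $y$ at time $t_0$, then
$$|z_t-z'_t|\le\Lambda e^{-\varepsilon\tau(t-t_0)}|z_{t_0}-z'_{t_0}|\qquad(t_0\le t\le2T).\tag{9}$$

Let $\bar y$ be the nearest member of the net, with inputs $\bar u_t$ and slopes $\bar D_t$. The initial states of $y$ and $\bar y$ differ by at most $\Lambda^{-14}$, and so do $Mu_t$ and $M\bar u_t$. The difference $\Delta_t=z_t-\bar y_t$ satisfies
$$\Delta_{t+1}=\big((1-\tau)I+\tau\tilde D_tJ\big)\Delta_t+\tau\tilde D_tM(u_t-\bar u_t),$$
where $\tilde D_t$ is the diagonal matrix of secant slopes of $S$.

The mean absolute diagonal entry of $\tilde D_t-\bar D_t$ is at most $C(|\Delta_t|+\Lambda^{-14})$. So $\tilde D_t-\bar D_t\in\mathcal E$ as long as $|\Delta_t|\le\Lambda^{-7}$. If $|\Delta_{t_0}|\le2\Lambda^{-9}$, induction with (7) gives
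$$|\Delta_t|\le\Lambda|\Delta_{t_0}|+2T\Lambda^{-13}\le\Lambda^{-7}.$$

Taking $z=y$ and $t_0=0$ shows that $|y_t-\bar y_t|\le\Lambda^{-9}$ throughout the window. The bound therefore applies to both $z$ and $z'$. The secant slopes between them also lie in $\bar D_t+\mathcal E$, and (7) gives (9).

*Step 3: forgetting the remote past.* Let $x^s$ be the trajectory started from rest at time $s$, so that $x=x^0$. Apply (9) along a fine subdivision of $\vartheta\in[0,1]$. This gives
$$|x^{s-1}(t)-x^s(t)|\le\Lambda e^{-\varepsilon\tau(t-s)}\qquad(s\le t\le s+2T).$$
Summing over $s$ and using $e^{-\varepsilon\tau T}\le\Lambda^{-20}$, we obtain
$$|x^{(j-1)T}((j+1)T)-x^{jT}((j+1)T)|\le\Lambda^{-17}.$$

It follows by induction that
$$|x(jT)-x^{(j-1)T}(jT)|\le\Lambda^{-11}\qquad(j\ge1).$$
Indeed, the left side vanishes for $j=1$. Over the next $T$ steps, (9) multiplies it by at most $\Lambda^{-19}$, and changing the reference trajectory adds at most $\Lambda^{-17}$. By (9) again, $x$ stays within $\Lambda^{-10}$ of the window $x^{(j-1)T}$ on $[jT,(j+1)T]$. On $[0,T]$ it coincides with a window.

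*Step 4: perturbations.* Perturb $x(t_0)$ by at most $\Lambda^{-11}$. Then (9) applies until the next multiple of $T$, where the perturbation has size at most $\Lambda^{-10}$. It then applies on every later block of length $T$. Each complete block multiplies the perturbation by at most $\Lambda e^{-\varepsilon\tau T}\le e^{-\varepsilon\tau T/2}$. The two incomplete blocks account for the factor $\Lambda^2$. ∎

Some remarks:

* One event covers all inputs, so the input may be chosen with knowledge of $J$. The constants $r,K',c'$ do not depend on $n$.
* For $\tau=1$, the theorem justifies the algorithm of [1]. Suppose that its exponent $\lambda_{T_0}$, computed from zero variance, is at most $\lambda<1$ on every stretch of $T_0$ consecutive inputs. Restarting $q$ from zero can only increase $g$. On one stretch, the product in (3) tends to $\lambda_{T_0}^{T_0/2}$ as $\varepsilon\to0$, uniformly over bounded inputs. Hence (3) holds with $\varepsilon$ and $K$ depending only on $\lambda,T_0,\sigma,B,S$.
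* For $\tau<1$, condition (3) is only sufficient, but the expression $(1-\tau)^2+\tau^2\sigma^2\Phi$ of [1] cannot replace it. At zero input that expression is below one for $1<\sigma<\sqrt{2/\tau-1}$. In this range, the circular law shows that the Jacobian $(1-\tau)I+\tau J$ is unstable. Mean-field treatments that retain the relevant time correlations appear in [11, 12].

## 4. Loss of the Echo State Property below $\sigma=1$

In this section $\sigma=1-\varepsilon$, the matrix $M$ is deterministic, and inputs satisfy $|Mu(t)|\le B$. A random $M$ independent of $J$ is handled by conditioning. We let $n\to\infty$ with the other parameters fixed. "With high probability" (w.h.p.) means with probability tending to one, and $o(1)$ is meant in probability.

### 4.1 The critical input dimension

We say that the ESP *breaks down* for a class of inputs if both of the following hold.

1. Some input in the class has a linearly unstable periodic response, and Definition 1.1 fails for it.
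2. For some input in the class, the trajectory from rest violates Definition 3.1.

**Theorem 4.1.**

(a) Let $\tau\in(0,1]$ and $\kappa\in(0,1)$. There is $\varepsilon_0=\varepsilon_0(\kappa,S,B)>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and any sequence of matrices $M$ of rank at least $\kappa n$, the ESP breaks down w.h.p. for constant inputs.

(b) Let $\tau\in(0,1)$. There are $C_2,\varepsilon_0>0$, depending only on $\tau,S,B$, with the following property. For $0<\varepsilon\le\varepsilon_0$ there is a zero-one matrix $M$ with $\lceil C_2\varepsilon^2n\rceil$ columns for which the ESP breaks down w.h.p. for inputs of period two.

Let $\kappa_p(\sigma)$ be the supremum of the $\kappa$ such that, for every sequence of matrices $M$ of rank at most $\kappa n$, the exponential local ESP holds w.h.p. for all inputs of period $p$. Theorems 3.1 and 4.1 give the following at once.

**Corollary 4.2.**

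(a) Fix $\tau\in(0,1]$ and a sequence of input matrices. The statement "for every $\sigma<1$, w.h.p. the exponential local ESP holds for all inputs" is true if and only if $\operatorname{rank}M=o(n)$.

(b) For fixed $\tau\in(0,1)$ and small $\varepsilon=1-\sigma$,
$$\frac{c\,\varepsilon^2}{\log(1/\varepsilon)}\le\kappa_2(\sigma)\le C\varepsilon^2,\qquad \frac{c\,\varepsilon^3}{\log^2(1/\varepsilon)}\le\kappa_\infty(\sigma)\le C\varepsilon^2,$$
with $c,C$ depending only on $\tau,S,B$.

The mechanism is the non-normality of $J$. At distance $\varepsilon$ from the spectrum, the resolvent of a circular operator has norm of order $\varepsilon^{-3/2}$ [18]. An input can only lower the slopes of the neurons. It can, however, lower them by $O(\varepsilon)$ on average while giving them a correlation of order $\varepsilon^{3/2}$ with a sign pattern determined by $J$. We show that this creates an unstable eigenvalue.

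Outliers caused by *added* low-rank terms are studied in [19] and, for terms correlated with $J$, in [20]. Here the perturbation is diagonal, and it must be produced by the network's own response to an input.

### 4.2 Responses to small inputs

Let $Q=\beta P$, where $|\beta|\le1$ and $P$ is a fixed orthogonal projection of rank at most $\alpha n$. Assume $g_0:=|\beta|\sqrt\alpha<1$. Both constructions use the equation
$$h=v+QJS(h).\tag{10}$$
Our assumptions on $S$ give constants $c_S,C_S>0$ such that, for all $y$,
$$0\le1-S'(y)\le C_Sy^2,\qquad |S'(y)-1+c_Sy^2|\le C_Sy^4.\tag{11}$$

**Lemma 4.3.** There are $r_0,C_0>0$, depending only on $g_0$ and $S$, such that w.h.p. the following holds for all $|v|\le r_0$. Equation (10) has a unique solution $h(v)$ with $|h|\le C_0r_0$, and $v\mapsto h(v)$ is $C_0$-Lipschitz. The iterates $h^0=0$, $h^{j+1}=v+QJS(h^j)$ satisfy
$$|h^j|\le C_0|v|,\qquad |h^j-h(v)|\le C_0e^{-j/C_0}.$$

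*Proof.* Apply Lemma 2.3(a) to $\beta J$, with $D_t=I$, $\tau=K=1$ and margin $(1-g_0)/2$. Split long products into blocks of length $T$. We obtain constants $C,c,\eta>0$ such that w.h.p.
$$\|QJD_j\cdots QJD_1\|\le Ce^{-cj}$$
for all $j$ and all diagonal $0\le D_i\le I$ with $\operatorname{tr}(I-D_i)\le\eta n$.

Take $C_0$ large, in particular at least $\sum_{j\ge0}Ce^{-cj}$. By (11), for small $r_0$ the secant slopes between any two points of the ball $|h|\le C_0r_0$ satisfy the trace condition.

Writing $S(h^j)=D_jh^j$ and unrolling the iteration gives $|h^j|\le C_0|v|$ by induction. Likewise, two sequences in the ball that follow the iteration with $v$ and $v'$ differ at step $j$ by at most $Ce^{-cj}$ times their initial distance, plus $C_0|v-v'|$. This gives convergence, uniqueness and the Lipschitz bound. ∎

### 4.3 An instability criterion

We first exhibit the amplification of order $\varepsilon^{-3/2}$ inside $J$. For an integer $\ell\ge1$, consider the directed tree with $m=\ell^2+2\ell$ vertices
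$$(0,j),\ \ 0\le j<2\ell,\qquad\text{and}\qquad(i,j),\ \ 1\le i\le\ell,\ 0\le j<\ell,$$
and edges $(0,j+1)\to(0,j)$ and $(i,j)\to(i+1,j)$. Let $\Theta_{yx}=1$ if $x\to y$ is an edge, and $\Theta_{yx}=0$ otherwise. The matrix $\Theta$ is nilpotent.

Let $\varphi$ and $\psi$ be the indicator vectors of $\{(0,j):j\ge\ell\}$ and $\{(i,j):i\ge1\}$, scaled to unit norm. Each vertex of the first set is joined to each vertex of the second by a path of length less than $3\ell$. Hence
$$\sum_{j\ge1}w^{j-1}\psi^\top\Theta^j\varphi\ge w^{3\ell}\ell^{3/2}\qquad(0<w\le1).\tag{12}$$

The next lemma is a non-symmetric analogue of Gaussian tridiagonalization [21].

**Lemma 4.4.** On an enlarged probability space there are independent matrices $U\in\mathbb R^{n\times m}$ and $Z\in\mathbb R^{n\times n}$ with the following properties. The entries of $U$ are independent $\mathcal N(0,1/n)$, the matrix $Z$ has the law of $J$, and $\operatorname{rank}(J-Z)\le3m$. Moreover, in operator norm,
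$$J=\sigma U\Theta U^\top+(I-UP_1U^\top)Z(I-UP_2U^\top)+o(1),\tag{13}$$
where $P_1,P_2$ are fixed coordinate projections.

*Proof.* We build the columns $U_x$ one at a time, moving away from $(0,0)$ in the tree. We maintain an identity $J=J_0+\Pi_1Z\Pi_2$. Here $J_0$ and the orthogonal projections $\Pi_1,\Pi_2$ are functions of the columns built so far, while $Z$ is independent of these columns and has the law of $J$. Initially $J_0=0$, $\Pi_1=\Pi_2=I$, $Z=J$, and $U_{(0,0)}$ is an independent Gaussian vector.

To add a vertex $y$ along an edge $x\to y$, put $f=\Pi_2U_x/\|\Pi_2U_x\|$ and $U_y=Zf/\sigma$. Add $\sigma\Pi_1U_yf^\top$ to $J_0$, replace $\Pi_2$ by $\Pi_2-ff^\top$, and resample the component $Zf$ of $Z$ independently. The identity and the independence are preserved, and $U_y$ is a new independent Gaussian column. For an edge $y\to x$, do the same with transposes.

Each vertex plays the role of $x$ at most once on each side, and $U^\top U=I+o(1)$. So $f=U_x+o(1)$ at every step, and the projections change the new column by $o(1)$. This gives (13). The rank bound follows from the exact identity. ∎

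**Lemma 4.5.** For fixed $j\ge1$,
$$\sup\big|n^{-1}\operatorname{tr}(\Delta_1Z\cdots\Delta_jZ)\big|=o(1),$$
where the supremum is over all diagonal $\Delta_i$ with $\|\Delta_i\|\le1$.

*Proof.* By multilinearity it suffices to consider the $2^{jn}$ choices with diagonal entries $\pm1$. Fix one, and expand the expected trace over closed walks. A contributing walk uses each of its directed edges at least twice, so it has at most $j/2$ distinct edges and at most $j/2$ vertices. The expected trace is therefore $O(1)$.

Replace $Z$ by its nearest point, in Frobenius norm, in the convex set $\{\|Z\|\le3\}$. By (2), this leaves $Z$ unchanged w.h.p. and changes the expectation by $o(1)$, uniformly. The normalized trace is now $O(n^{-1/2})$-Lipschitz in $Z$. A deviation $t$ thus has probability at most $2e^{-cn^2t^2}$, and a union bound concludes. ∎

The last lemma turns growth over a fixed number of steps into a true eigenvalue.

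**Lemma 4.6.** Suppose that $\|(z-X')^{-1}\|\le C$ for $|z|\ge1$, and that $X-X'$ has rank at most $r$ and norm at most $C$. Let $1<z_0<z_1$. If the spectral radius of $X$ is at most $z_0$, then $\|X^j\|\le C'z_1^j$ for all $j$, where $C'$ depends only on $C,r,z_0,z_1$.

*Proof.* Write $X-X'=VW^\top$, where $V$ and $W$ have $r$ columns and bounded norms. The function $f(z)=\det(I-W^\top(z-X')^{-1}V)$ is analytic for $|z|>1$, is bounded by a constant $C''$, and equals $1$ at infinity. It has no zero in $|z|>z_0$.

Harnack's inequality for the nonnegative harmonic function $\log(C''/|f|)$ bounds $|f|$ from below on $|z|=z_1$. Cramer's rule and the Woodbury identity then bound $(z-X)^{-1}$ on this circle. Cauchy's formula gives the claim. ∎

Let $q_i$ be the Euclidean norm of the $i$th row of $Q$.

**Proposition 4.7.** There are $C_1,\varepsilon_0>0$, depending only on $g_0$ and $S$, such that the following holds for $\varepsilon\le\varepsilon_0$. Let $s$ be uniform on $\{\pm1\}^n$, and let $v$ be a function of $s$ and of further independent randomness. Suppose that w.h.p. $|v|^2\le\varepsilon$ and
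$$\Gamma(\nu):=\frac1n\sum_is_i\,\mathbb E_\xi S'(v_i+\nu q_i\xi)\ge C_1\varepsilon^{3/2}\quad\text{for all }0\le\nu\le C_0\sqrt\varepsilon.\tag{14}$$
Then $v$ can be coupled with $J$ so that w.h.p. the matrix
$$X=(1-\tau)I+\tau S'(h(v))J$$
has spectral radius greater than a constant $z_0>1$ independent of $n$.

*Proof.* Put
$$\delta=(1+C_SC_0^2)\varepsilon,\quad w=1-\delta,\quad \ell=\lfloor1/(6\delta)\rfloor,\quad\gamma_0=3\ell^{-3/2}.$$
For small $\varepsilon$ we have $\ell\ge1/(12\delta)$, $w^{3\ell}\ge1/2$ and $\sqrt\varepsilon\le r_0/2$.

*Step 1: the coupling.* Take $U,Z$ from Lemma 4.4 and set
$$s_i=\operatorname{sign}\big((U\varphi)_i(U\psi)_i\big).$$
Since $\varphi\perp\psi$, the vector $s$ is uniform on $\{\pm1\}^n$. Build $v$ from it, and let $\mathcal F$ be the $\sigma$-field generated by $(s,v,Z)$. Given $\mathcal F$, the rows of $\sqrt nU$ are independent and centered, with bounded fourth moments. Row $i$ has covariance
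$$I+\tfrac2\pi s_i(\varphi\psi^\top+\psi\varphi^\top).\tag{15}$$

*Step 2: replacing $J$ by $Z$ in the response.* Let $h=h(v)$, and let $h'$ be the solution of (10) with $Z$ in place of $J$. Put $D=S'(h)$ and $D'=S'(h')$.

The vectors $S(h')$ and $ZS(h')$ are $\mathcal F$-measurable, so their images under $U^\top$ have Euclidean norm bounded in probability. By (13), the vector $e=Q(Z-J)S(h')$ satisfies $|e|=o(1)$. Now $h'$ solves (10) with $v+e$ in place of $v$. Lemma 4.3 gives $|h-h'|=o(1)$.

*Step 3: two averages of the slopes.* Let
$$\bar D=\frac1n\sum_iD'_{ii},\qquad\gamma=\frac2{\pi n}\sum_is_iD'_{ii}.$$
By (11) and Lemma 4.3, $\sigma\bar D\ge w$ w.h.p.

For fixed $j$, Lemma 2.1 writes the $j$th iterate for $Z$ as $h'^j=v+QGa$. Here $G$ is an $n\times j$ standard Gaussian matrix independent of $(s,v)$, and $\|a\|\le C_0\sqrt\varepsilon$. For each deterministic $a$, Gaussian concentration gives
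$$\frac1n\sum_is_iS'\big(v_i+(QGa)_i\big)=\Gamma(\|a\|)+o(1).$$
Both sides are w.h.p. $O(1)$-Lipschitz in $a$, so this holds uniformly on the ball. Taking $j$ large, we get $\gamma\ge C_1\varepsilon^{3/2}/\pi$ w.h.p. Since $\gamma_0\le3(12\delta)^{3/2}$, we can choose $C_1$ so that $\sigma\gamma\ge\gamma_0$.

*Step 4: reduction to an $m\times m$ matrix.* Let $Y'$ be a fixed word in $D'$ and $Z$. Given $\mathcal F$, each entry of $U^\top Y'U$ has variance $O(\|Y'\|^2/n)$. By (15), the conditional mean of $U^\top Y'U$ is
$$\frac1n\sum_iY'_{ii}\Big(I+\frac2\pi s_i(\varphi\psi^\top+\psi\varphi^\top)\Big).$$
If $Y'$ contains a factor $Z$, this is $o(1)$ by Lemma 4.5. If $Y'=D'$, it equals $\bar DI+\gamma(\varphi\psi^\top+\psi\varphi^\top)$.

The same conclusions hold with $D$ in place of $D'$. To see this, telescope the difference of the two words. Each term is a bounded matrix times $(D-D')Y''U$, where $Y''$ is $\mathcal F$-measurable and bounded. A column $y$ of $Y''U$ satisfies $\mathbb E[\sum_iy_i^4\mid\mathcal F]=O(1/n)$, and Step 2 gives $\sum_i(D-D')_{ii}^4=o(n)$. By Cauchy–Schwarz, $\|(D-D')y\|=o(1)$.

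Now substitute (13) into $U^\top(DJ)^jU$. Every term containing $Z$ contains a factor $U^\top YU$, where $Y$ is a word in $D$ and $Z$ with at least one $Z$. All such terms are $o(1)$. Consequently, for fixed $j$,
$$U^\top X^jU=\big((1-\tau)I+\tau R\big)^j+o(1),\qquad R=\sigma\big(\bar DI+\gamma(\varphi\psi^\top+\psi\varphi^\top)\big)\Theta .$$

By Step 3, $R$ dominates entrywise the nonnegative matrix $R_0=w\Theta+\gamma_0\varphi\psi^\top\Theta$. We have
$$\det(z-R_0)=z^m\Big(1-\gamma_0\sum_{j\ge1}w^{j-1}z^{-j}\psi^\top\Theta^j\varphi\Big).$$
By (12), this is negative at $z=1$. So $R_0$ has a real eigenvalue $\rho_0>1$. With $z_2=1-\tau+\tau\rho_0>1$, it follows that
$$\|X^j\|\ge z_2^j-o(1)\quad\text{for every fixed }j.\tag{16}$$

*Step 5: an unstable eigenvalue.* Apply Lemma 2.3(a) to $Z$, with $P=I$, $\tau=K=1$ and margin $\varepsilon/2$. The resulting $T$ and $\eta$ do not depend on $n$. Take $D_t=S'(h'^j)$, with $j$ fixed and so large that $D-D_t\in\mathcal E$ w.h.p. This is possible by Step 2 and Lemma 4.3. We obtain $\|(DZ)^T\|\le1/2$ w.h.p.

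Hence the resolvent of $DZ$ is bounded on $|z|\ge1$, independently of $n$. The same holds for $X'=(1-\tau)I+\tau DZ$, because $|z|\ge1$ implies $|z-1+\tau|\ge\tau$. The difference $X-X'$ has rank at most $3m$ and bounded norm.

Choose $1<z_0<z_1<z_2$. If the spectral radius of $X$ were at most $z_0$, Lemma 4.6 would contradict (16) for a large fixed $j$. ∎

### 4.4 Construction of the inputs

*Proof of Theorem 4.1.* Breakdown is an event that depends only on $J$ and $M$, so we may use the coupling of Proposition 4.7.

**Constant inputs.** Let $\Pi$ be the orthogonal projection onto the range of $M$. Take $Q=I-\Pi$, so that we may use $g_0=\sqrt{1-\kappa}$. Let $H=\Pi\operatorname{diag}(s)\Pi$ and
$$v=\tfrac13\sqrt\varepsilon\,(\Pi-H)\zeta,$$
where $\zeta$ is an independent standard Gaussian vector. Then $v$ lies in the range of $M$. By Gaussian concentration, w.h.p. $|v|^2\le\varepsilon$ and $n^{-1}\sum_iv_i^4\le C\varepsilon^2$. Also
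$$\frac1n\sum_is_iv_i^2=\frac{\varepsilon}{9n}\operatorname{tr}(H-2H^2+H^3)+o(1).$$

Flipping one sign changes this trace by $O(1)$, so its variance is $O(n)$ by the Efron–Stein inequality. The odd powers of $H$ have mean zero, and $\mathbb E\operatorname{tr}H^2=\sum_i\Pi_{ii}^2\ge\kappa^2n$. Moreover, $n^{-1}\sum_is_i$ and $n^{-1}\sum_is_iq_i^2$ are $o(1)$. The expansion (11) therefore gives, uniformly in $\nu\le C_0\sqrt\varepsilon$,
$$\Gamma(\nu)\ge\tfrac29c_S\kappa^2\varepsilon-C(1+C_0^4)\varepsilon^2-o(1).$$
So (14) holds for small $\varepsilon$.

With $h=h(v)$, equation (10) reads
$$h-JS(h)=v-\Pi JS(h).$$
The right side equals $Mu$ for some $u$, and $|Mu|\le(1+3C_0)\sqrt\varepsilon\le B$. Under this constant input, $x=S(h)$ is an equilibrium of (1). Its Jacobian is $X$, which is unstable by Proposition 4.7.

**Inputs of period two.** Let $\beta_0=\tau/(2-\tau)<1$ and $Q=-\beta_0I$. Choose $a_*>0$ with $S'(a_*)\le1/2$, and set
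$$C_2=(25a_*C_1)^2,\qquad d=\lceil C_2\varepsilon^2n\rceil,\qquad b=\Big\lfloor\frac1{2a_*^2C_2\varepsilon}\Big\rfloor .$$
Let the columns of $M$ be the indicators of $d$ disjoint groups of $b$ neurons. This is possible for small $\varepsilon$.

Let $s^{(j)}$ be the sum of the $s_i$ over group $j$. Put $u_j=a_*$ if $s^{(j)}<0$ and $u_j=0$ otherwise, and let $v=Mu$. Then $|v|^2\le a_*^2db/n\le\varepsilon$ for large $n$.

For small $\varepsilon$ and $\nu\le C_0\sqrt\varepsilon$, we have $\mathbb E S'(\nu\beta_0\xi)-\mathbb E S'(a_*+\nu\beta_0\xi)\ge1/4$. By Khintchine's inequality, the negative part of $s^{(j)}$ has mean at least $\sqrt b/3$. The law of large numbers gives
$$\Gamma(\nu)\ge\frac{d\sqrt b}{12n}-o(1)\ge\frac{\sqrt{C_2}}{24a_*}\,\varepsilon^{3/2}-o(1),$$
which proves (14).

Drive the network with $u(t)=(-1)^tu$. Since $S$ is odd, $y(t)=(-1)^tx(t)$ evolves under the autonomous map
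$$y\mapsto-(1-\tau)y-\tau S(Jy+v).$$
By (10), $y=-\beta_0S(h(v))$ is a fixed point. Its Jacobian is $-X$, which is unstable.

**Failure of Definition 1.1.** In both cases we have a linearly unstable fixed point of a smooth map. Its strong unstable manifold [22] contains a nonconstant backward orbit converging to it. The same left-infinite input therefore has two distinct bounded trajectories.

**Failure of Definition 3.1.** Replace $v$ by $\theta v$, with $\theta\in[0,1]$, in either construction. We obtain a continuous family of autonomous maps. By Lemma 4.3, they have a continuous branch of fixed points $y_\theta$, where $y_0=0$ and $y_1$ is unstable. Suppose that Definition 3.1 holds for every $\theta$.

For fixed $\theta$, the orbit of $0$ is bounded, so two of its points are within distance $r$ of each other. Regard the later one as a perturbation of the earlier one. Definition 3.1 then shows that the orbit converges to a periodic orbit $O_\theta$. It also bounds the products of Jacobians along the orbit by $K'e^{-c't}$, so $O_\theta$ is linearly stable.

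A linearly stable periodic orbit persists under small changes of $\theta$. It continues to attract a fixed neighborhood, which the orbit of $0$ still enters, and it is the only periodic orbit there. Hence $O_\theta$ depends continuously on $\theta$, and the set $\{\theta:O_\theta=\{y_\theta\}\}$ is both open and closed. This set contains $0$, so it contains $1$. That contradicts the instability of $y_1$. ∎

Some remarks:

* Part (a) covers the usual Gaussian input matrix with $d\ge\kappa n$, with or without leak. The destabilizing drive is weak, of size $O(\sqrt{1-\sigma})$ per neuron in root mean square.
* Taking $M=I$ and using the resulting drive as an input vector shows that a constant *scalar* input suffices, if its weights may depend on $J$. So there is $\sigma_0<1$ beyond which no criterion valid for all input weights, such as those of [2, 4, 5], can certify a large Gaussian reservoir.

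## 5. Conclusion

The mean-field criterion for the local ESP can be made rigorous at finite size, for infinite time and for all inputs together. Its range of validity is set by the input dimension. A spectral radius below one guarantees the exponential local ESP for all bounded inputs exactly when the input rank is $o(n)$. For leaky reservoirs with inputs of period two, the number of channels that is always safe is $(1-\sigma)^2n$ up to a logarithm.

Some questions remain open. For arbitrary inputs, our bounds on the critical dimension differ by one power of $1-\sigma$ and logarithmic factors. For $\tau=1$ we have not determined the exponent. The proofs also use dense Gaussian weights, and do not cover the diluted graphs considered in [1].
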